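\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\Silver}{{\mathbb S}}
\newcommand{\Qposet}{{\mathbb Q}}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\Aposet}{{\mathbb A}}
\newcommand{\Hposet}{{\mathbb H}}
\newcommand{\Naturals}{{\mathbb N}}
\newcommand{\pomegaf}{{\mathcal P}(\Naturals)/[\Naturals]^{<\aleph_0}}
\newcommand{\rs}{\restriction}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\qnorm}[1]{\lVert #1\rVert_Q}

\title[Trivial Automorphisms and a Large Continuum]{Martin's Axiom and a Large
Continuum are Consistent with the Triviality of all Automorphisms}
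\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Martin's Axiom with an arbitrarily large continuum is consistent with the
triviality of every automorphism of $\pomegaf$. In the same model every
automorphism of the Calkin algebra is inner, and every isomorphism between
coronas of separable $C^*$-algebras has a Borel graph.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{ss.ma} Shelah and Stepr\={a}ns showed that, for any regular uncountable
$\kappa$, Martin's Axiom and $2^{\aleph_0}=\kappa$ can hold together with the
existence of a nowhere trivial automorphism of $\pomegaf$. The main results in
the opposite direction are tied to $\aleph_2$. The triviality of all
automorphisms, first forced by Shelah \cite{sh.proper}, follows from PFA
\cite{ss.pfa}, from OCA and MA \cite{veli.oca} and from OCA alone \cite{dfv}.
Farah \cite{fa.calkin} deduced from OCA that all automorphisms of the Calkin
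algebra are inner. Vignati \cite{vig}, confirming a conjecture of Coskey and
Farah \cite{cf}, deduced from OCA and $\mathrm{MA}_{\aleph_1}$ that all
isomorphisms between coronas of separable $C^*$-algebras have Borel graphs.
However, OCA implies that ${\mathfrak b}=\aleph_2$ \cite{todo}, so it fails in
every model of Martin's Axiom with $2^{\aleph_0}>\aleph_2$.

It is natural to ask, therefore, whether Martin's Axiom and a large continuum
actually produce a non-trivial automorphism, either of $\pomegaf$ or of some
corona. Theorem~\ref{t:main} shows that they do not: the three rigidity
statements above can all hold along with Martin's Axiom and an arbitrarily large
continuum. No large cardinals are used. The closest earlier result is that of Dow
\cite{dow}, who proved that $2^{\aleph_0}>\aleph_2$ is consistent with the
triviality of all automorphisms of $\pomegaf$, using a finite support iteration
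with bookkeeping for $\sigma$-centred partial orders.

Section~\ref{s:force} introduces two principles and proves them consistent with
Martin's Axiom and a large continuum. One is a form of OCA which allows fewer
than $2^{\aleph_0}$ pieces in place of countably many. The other concerns Silver
conditions, and it replaces the diagonalization over countably many pieces on
which the proofs from OCA depend. Section~\ref{s:local} uses these principles to
find local liftings and the last section assembles the liftings.

\section{Martin's Axiom and two combinatorial principles}\label{s:force}
Stronger forcing conditions will be the larger ones. The relations $\subseteq^*$
and $\equiv^*$ are inclusion and equality modulo a finite set, and they are
applied to functions by regarding these as sets of pairs. A graph is a symmetric,
irreflexive relation.

\begin{defin}\label{d:sc}
Let $K=\{K_n\}_{n\in S}$ be a family of non-empty finite sets indexed by an
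infinite $S\subseteq\omega$. For $T\subseteq S$ let $K^T=\prod_{n\in T}K_n$.
Define $\Silver(K)$ to be the union of those $K^T$ for which $S\setminus T$ is
infinite, ordered by inclusion. For $p\in\Silver(K)$ let $[p]$ be the compact
space $\{x\in K^S: p\subseteq x\}$. A set $Y$ is {\em thick above} $p$ if
$Y\cap[q]\neq\emptyset$ for every $q\supseteq p$ in $\Silver(K)$.

The {\em Silver covering principle} $\SC$ states that, for all $K$ and
$p\in\Silver(K)$, if $[p]$ is covered by fewer than $2^{\aleph_0}$ sets then one
of them is thick above some extension of $p$.
\end{defin}

\begin{defin}\label{d:pc}
The {\em parametrized colouring principle} $\PC$ is the following statement. Let
$X$ be a separable metrizable space, let $Z$ be a non-empty Polish space and let
$\{E_z\}_{z\in Z}$ be graphs on $X$ such that $\{(z,x,x'): x\mathrel{E_z}x'\}$ is
open in $Z\times X\times X$. Then one of the following holds:
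\begin{enumerate}
\item some $E_z$ has an uncountable clique
\item $X$ is the union of fewer than $2^{\aleph_0}$ sets $X_i$, for each of which
there is a non-empty open $U_i\subseteq Z$ such that $X_i$ is $E_z$-independent
for all $z\in U_i$.
\end{enumerate}
\end{defin}

Re-indexing the coordinates outside the domain of $p$ identifies the extensions
of $p$ with a partial order of the form $\Silver(K')$. In this section it will
therefore be assumed that $S=\omega$ and that $K_n\subseteq\omega$ for each $n$.

\begin{defin}
Let $q\in\Silver(K)$ and $D\subseteq\Silver(K)$. Say that $q$ {\em secures $D$ at
$n$} if $\sigma\cup (q\rs[n,\omega))$ extends a member of $D$ for every
$\sigma\in K^n$. Say that $q$ {\em secures} $D$ if it does so at infinitely many
$n$.
\end{defin}

Both properties pass to extensions of $q$. Moreover, if $r\in K^T$ for any
$T\subseteq\omega$ then
\begin{equation}\label{e:sec}
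\text{if $q$ secures $D$ and $q\subseteq^* r$ then $r\cup d$ is a function for
some $d\in D$.}
\end{equation}
To see this, take $n$ at which $q$ secures $D$ so large that
$q\rs[n,\omega)\subseteq r$, and take $\sigma\supseteq r\rs n$.

\begin{lemma}\label{l:fusion}
Let $C\subseteq\Silver(K)$ be closed under $\equiv^*$ within $\Silver(K)$ and let
$r\in C$.
\begin{enumerate}
\item If $D$ is dense in $C$ and $n\in\omega$ then some $r'\supseteq r$ in $C$
secures $D$ at $n$ and satisfies $r'\rs n=r\rs n$.
\item Given countably many dense subsets of $C$, some $q\supseteq r$ in
$\Silver(K)$ secures all of them.
\item If $p\in\Silver(K)$ and $Y$ is comeagre in $[p]$ then $[q]\subseteq Y$ for
some $q\supseteq p$ in $\Silver(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) consider the finitely many $\sigma\in K^n$ in turn. If $s$ is the current
condition, extend $\sigma\cup(s\rs[n,\omega))$ to some $d\in D$ and replace $s$
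by $(r\rs n)\cup(d\rs[n,\omega))$.

For (2) list the dense sets as $\{D_k\}_{k\in\omega}$ with infinitely many
repetitions of each. Let $r_0=r$ and $n_0=0$. Obtain $r_{k+1}$ by applying (1) to
$r_k$, $D_k$ and $n_k$, and choose $n_{k+1}$ so that
$[n_k,n_{k+1})\not\subseteq\dom(r_{k+1})$. Let $q=\bigcup_k r_k$.

For (3) it may be assumed that $p=\emptyset$ and that $Y$ is the intersection of
dense open sets $O_k$. Let $C$ consist of the finite conditions, apply (2) to the
sets $\{s\in C:[s]\subseteq O_k\}$ and use~\eqref{e:sec}.
\end{proof}

\begin{defin}
For a $\subseteq^*$-increasing sequence $\vec p=\{p_j\}_{j\in i}$ in
$\Silver(K)$ define
$$C(\vec p)=\{r\in\Silver(K): r\text{ is finite or }r\equiv^*p_j
\text{ for some }j\in i\}$$
and order this set by inclusion. Let $\Qposet(\vec p)=\omega\times C(\vec p)$,
where $(n,r)\leq(m,s)$ if and only if $n\leq m$, $r\subseteq s$ and
$s\rs n=r\rs n$.
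\end{defin}

Any two members of $C(\vec p)$ are $\subseteq^*$-comparable, so they are
compatible in $C(\vec p)$ exactly when their union is a function. Also, given
$j\in i$, every member of $C(\vec p)$ has an extension in $C(\vec p)$ which
almost contains $p_j$, and this can be found without any change below a
prescribed integer.

\begin{lemma}\label{l:generic}
If $C(\vec p)$ is ccc then so is $\Qposet(\vec p)$. If $G$ is generic for
$\Qposet(\vec p)$ then $q=\bigcup\{r:(n,r)\in G\}$ belongs to $\Silver(K)$,
almost contains each $p_j$ and secures each dense subset of $C(\vec p)$ in the
ground model.
\end{lemma}
\begin{proof}
Conditions $(n,r)$ and $(n,s)$ with $r\rs n=s\rs n$ are compatible whenever
$r\cup s$ is a function. This proves the first assertion. The condition $(n,r)$
forces that $q\rs n=r\rs n$, and $n$ can always be increased past further points
outside $\dom(r)$. Hence $q\in\Silver(K)$. The remaining assertions follow by
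density from the preceding remark and Lemma~\ref{l:fusion}(1).
\end{proof}

The preservation of predense sets in the next lemma goes back to
\cite[Chapter~IV]{sh.proper}. For sequences of length $\omega_1$ in a finite
support iteration it is the sealing argument of \cite[\S3]{dow}. Here it is
needed for sequences of any length.

\begin{lemma}\label{l:ccc1}
Let $\{\alpha_j\}_{j\leq i}$ be a strictly increasing, continuous sequence of
ordinals, let $\Poset_{\alpha_i}$ be a finite support ccc iteration and let $V_j$
denote the extension by $\Poset_{\alpha_j}$. Suppose that $K$ is a
$\Poset_{\alpha_0}$-name and that $p_j$ is a $\Poset_{\alpha_{j+1}}$-name for
each $j\in i$. Suppose it is forced that $\{p_j\}_{j\in i}$ is
$\subseteq^*$-increasing in $\Silver(K)$ and that each $p_j$ secures all dense
subsets of $C_j=C(\{p_k\}_{k\in j})$ which belong to $V_j$. Then $C_i$ is ccc in
$V_i$.
\end{lemma}
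\begin{proof}
The set $C_0$ is countable. For $j\in i$ the set
$\{r\in C_i:r\subseteq^*p_j\}$ is $\sigma$-linked, because conditions which agree
below $n$ and are contained in $p_j$ from $n$ on are compatible. This proves the
lemma unless $i$ has cofinality $\omega_1$.

In that case choose in the ground model a continuous, increasing sequence
$\{j(\xi)\}_{\xi\in\omega_1}$ cofinal in $i$. For finite
$u\subseteq\omega\times\omega$ let $r_{\xi,u}=p_{j(\xi)}\mathbin{\triangle}u$,
provided that this belongs to $\Silver(K)$. These conditions form a dense subset
$C'$ of $C_i$, so it suffices to show that each maximal antichain ${\mathcal A}$
of $C'$ is countable. Let ${\mathcal A}_\delta$ be the countable set of those
$r_{\xi,u}\in{\mathcal A}$ with $\xi\in\delta$.

Fix a name for ${\mathcal A}$. Each statement ``$r_{\xi,u}\in{\mathcal A}$'' is
decided by the members of a countable maximal antichain of $\Poset_{\alpha_i}$,
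and this antichain is contained in some $\Poset_{\alpha_{j(\eta)}}$. Hence
${\mathcal A}_\delta\in V_{j(\delta)}$ for a closed unbounded set of $\delta$.
Choose such a limit ordinal $\delta$ with the further property that each
$r_{\xi,u}$ with $\xi\in\delta$ is compatible with a member of
${\mathcal A}_\delta$. By continuity these $r_{\xi,u}$ are dense in
$C_{j(\delta)}$. So the extensions in $C_{j(\delta)}$ of members of
${\mathcal A}_\delta$ form a dense set $D\in V_{j(\delta)}$, and $p_{j(\delta)}$
secures $D$. Every $r\in C_i$ has an extension which almost contains
$p_{j(\delta)}$, and so~\eqref{e:sec} shows that $r$ is compatible with a member
of ${\mathcal A}_\delta$. Therefore ${\mathcal A}={\mathcal A}_\delta$.
\end{proof}

\begin{defin}
A {\em code} is a set
$R\subseteq\omega^{<\omega}\times2^{<\omega}\times2^{<\omega}$ such that, if
$(\sigma,s,t)\in R$ and $\sigma\subseteq\tau$, then $s$ and $t$ are incomparable
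and both $(\tau,s,t)$ and $(\tau,t,s)$ belong to $R$. For $x,x'\in2^\omega$ write
$x\mathrel{R_\sigma}x'$ if there is $(\sigma,s,t)\in R$ with $s\subseteq x$ and
$t\subseteq x'$. A set $Y\subseteq2^\omega$ is {\em $R$-small} if there is
$\sigma$ such that $Y$ is $R_\tau$-independent for all $\tau\supseteq\sigma$.
\end{defin}

For the set of branches of a tree, being $R$-small is absolute. The next lemma
adds a parameter to Todor\v{c}evi\'c's argument for the consistency of OCA
\cite{todo}.

\begin{lemma}\label{l:ccc2}
Let $\{V_\xi\}_{\xi\leq\omega_1}$ be an increasing sequence of ccc extensions of
$V$ such that each real of $V_{\omega_1}$ belongs to some earlier $V_\xi$. Let
$R\in V_0$ be a code. Suppose that $\{x_\xi\}_{\xi\in\omega_1}\in V_{\omega_1}$,
where $x_\xi\in2^\omega\cap V_{\xi+1}$ belongs to no closed $R$-small set coded
in $V_\xi$. Let $\Hposet$ consist of all
$(\sigma,F)\in\omega^{<\omega}\times[\omega_1]^{<\aleph_0}$ such that
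$x_\xi\mathrel{R_\sigma}x_\eta$ for distinct $\xi,\eta\in F$, ordered by
coordinatewise inclusion. Then $\Hposet$ is ccc in $V_{\omega_1}$.
\end{lemma}
\begin{proof}
The $x_\xi$ are distinct because singletons are $R$-small. The following claim
will be proved by induction on $n$. Suppose that
$\delta\leq\xi_1<\dots<\xi_n$, that $T\subseteq(2^\omega)^n$ is a countable set
of $V_\delta$ and that $(x_{\xi_1},\dots,x_{\xi_n})$ is in the closure of $T$.
Then for each $\sigma$ there are $\tau\supseteq\sigma$ and $u\in T$ such that
$u_k\mathrel{R_\tau}x_{\xi_k}$ for $1\leq k\leq n$.

The case $n=0$ is trivial. For $n>0$ and $t\in2^{<\omega}$ let
$$T_t=\{(u_1,\dots,u_{n-1}):u\in T\text{ and }t\subseteq u_n\}$$
and let $J$ be the set of $t$ such that $(x_{\xi_1},\dots,x_{\xi_{n-1}})$ is in
the closure of $T_t$. Then $J$ is a tree in $V_{\xi_n}$ and $x_{\xi_n}$ is a
branch of it. Let $Y$ be the set of branches $y$ of $J$ for which there is no
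$(\tau,s,t)\in R$ with $\sigma\subseteq\tau$, $s\subseteq y$ and $t\in J$. This
set is closed, $R$-small and coded in $V_{\xi_n}$, so $x_{\xi_n}\notin Y$. Take
$(\tau,s,t)$ witnessing this. Applying the induction hypothesis to $T_t$ and
$\tau$ proves the claim.

Now let uncountably many conditions be given. It may be assumed that they have
the same first coordinate $\sigma$ and that their second coordinates form a
$\Delta$-system, each having $n$ points $\xi_1<\dots<\xi_n$ outside the root. It
may also be assumed that, for $k\neq l$, the member of $R$ witnessing
$x_{\xi_k}\mathrel{R_\sigma}x_{\xi_l}$ does not depend on the condition. Let $T$
be a countable dense subset of the set of tuples $(x_{\xi_1},\dots,x_{\xi_n})$
which arise, and choose $\delta$ such that an enumeration of $T$ is in
$V_\delta$. Take one of the conditions $(\sigma,F)$ with $\xi_1\geq\delta$. The
claim yields $\tau$ and a tuple $u\in T$, which comes from another of the
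conditions $(\sigma,F')$. Then $(\tau,F\cup F')$ is a common extension, since
pairs in the same position are handled by the claim and pairs in different
positions by the common witnesses.
\end{proof}

In the next proof the iteration is itself added generically. For a related
consistency result about Sacks forcing and Martin's Axiom see \cite{veli.ccc}.

\begin{theor}\label{t:force}
Suppose that $\kappa=\kappa^{<\kappa}>\aleph_1$ and that
$\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. Then there is a cofinality
preserving extension in which $2^{\aleph_0}=\kappa$ and Martin's Axiom, $\SC$ and
$\PC$ hold.
\end{theor}
\begin{proof}
Let $\Aposet$ be the set of finite support iterations of length less than
$\kappa$ in which each iterand is a nice name for a ccc preorder on an ordinal
less than $\kappa$. Order $\Aposet$ by end extension. Conditions in the iteration
$\Poset^a$ given by $a\in\Aposet$ are taken to be finite partial functions with
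ordinal values, so that $|\Poset^a|<\kappa$. Note that $\kappa$ is regular. Hence
any $\Poset^a$-name for a ccc partial order of size less than $\kappa$ can, up to
forcing equivalence, be appended to $a$.

The partial order $\Aposet$ has size $\kappa$ and is closed under increasing
unions of length less than $\kappa$. So it preserves cofinalities and adds no
sequences of length less than $\kappa$. Its generic set yields a finite support
iteration $\Poset_\kappa$ of size $\kappa$, which is ccc because its initial
segments remain so. The model is the extension by $\Aposet*\Poset_\kappa$, and
there $2^{\aleph_0}\leq\kappa$. A nice $\Poset_\kappa$-name for a subset of
$\lambda<\kappa$ involves fewer than $\kappa$ conditions. Consequently:
\begin{itemize}
\item[$(*)$] if $a\in\Aposet$ and $x$ is an $\Aposet*\Poset_\kappa$-name for a
subset of $\lambda<\kappa$ then there are $b\geq a$ and a $\Poset^b$-name
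$y\in V$ such that $(b,\emptyset)$ forces that $x=y$.
\end{itemize}
Say that such a $b$ {\em captures} $x$. An absolute statement about captured
names which is forced by $(b,\emptyset)$ is forced by $\Poset^b$ over $V$. In
each of the three arguments below, mixing names allows the hypotheses to be
forced by the trivial condition. It then suffices to extend an arbitrary
$a\in\Aposet$ to some $b$ such that $(b,\emptyset)$ forces the conclusion.

First let names for a ccc preorder on $\lambda<\kappa$ and for $\lambda$ dense
subsets of it be given. Extend $a$ to capture them. The preorder is ccc in the
intermediate model as well, so it can be appended, and this adds the required
filter. Hence Martin's Axiom holds and $2^{\aleph_0}=\kappa$.

Next consider $\SC$. If $Y$ is thick above no condition then
$\{q:[q]\cap Y=\emptyset\}$ is dense. It therefore suffices to show that, given
$K$ and dense sets $D_i\subseteq\Silver(K)$ for $i\in\lambda<\kappa$, some
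$x\in K^\omega$ extends a member of each $D_i$. Let $a_0\geq a$ capture $K$.
Construct a continuous increasing sequence $\{a_i\}_{i\leq\lambda}$ in $\Aposet$,
together with $\Poset^{a_{i+1}}$-names $p_i$ satisfying the hypothesis of
Lemma~\ref{l:ccc1}, as follows. Given $a_i$, Lemmas~\ref{l:generic}
and~\ref{l:ccc1} show that $\Poset^{a_i}$ forces $\Qposet(\{p_j\}_{j\in i})$ to
be ccc. Its size is less than $\kappa$. Append it to obtain $a_i'$ and let $q_i$
name the condition it adds. If $i<\lambda$ then Lemma~\ref{l:fusion}(2), applied
in the final model, provides an $\Aposet*\Poset_\kappa$-name for a condition
$p_i\supseteq q_i$ which secures $D_i$. Let $a_{i+1}\geq a_i'$ capture it. By
Lemma~\ref{l:generic} the hypothesis of Lemma~\ref{l:ccc1} continues to hold. At
the end, $a'_\lambda$ forces that $q_\lambda$ almost contains every $p_i$.
By~\eqref{e:sec} any $x\in[q_\lambda]$ is as required.

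Finally consider $\PC$. Sending each point to the set of its basic neighbourhoods
is an injection of $X$ into $2^\omega$ with continuous inverse, and $Z$ is a
continuous open image of $\omega^\omega$ \cite[7.14]{kech}. So it may be assumed
that $X\subseteq2^\omega$ and $Z=\omega^\omega$. Let $R$ be the code consisting
of all $(\sigma,s,t)$, with $s$ and $t$ incomparable, such that
$x\mathrel{E_z}x'$ whenever $\sigma\subseteq z$, $s\subseteq x\in X$ and
$t\subseteq x'\in X$. On $X$ the graph $E_z$ is the union of the $R_\sigma$ for
$\sigma\subseteq z$. If the second alternative of $\PC$ fails then $X$ is not
covered by fewer than $\kappa$ sets which are $R$-small. Assume that this is
forced and let $a_0\geq a$ capture $R$.

Construct a continuous, strictly increasing sequence
$\{a_\xi\}_{\xi\leq\omega_1}$ in $\Aposet$. The extension $V_\xi$ of $V$ by
$\Poset^{a_\xi}$ has fewer than $\kappa$ reals, by the hypothesis on $\kappa$. So
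there is a name for a point $x_\xi\in X$ belonging to no closed $R$-small set
coded in $V_\xi$. Let $a_{\xi+1}$ capture it. Now Lemma~\ref{l:ccc2} applies in
$V_{\omega_1}$. Since $\Hposet$ is ccc and contains every $(\emptyset,\{\xi\})$,
some condition forces the union $F$ of the second coordinates of the generic set
to be uncountable. Append the part of $\Hposet$ above such a condition to
$a_{\omega_1}$. If $z$ is the union of the first coordinates of the generic set
then $\{x_\xi\}_{\xi\in F}$ is an uncountable $E_z$-clique.
\end{proof}

\section{Finding local liftings with Silver conditions}\label{s:local}
Martin's Axiom, $\SC$ and $\PC$ are assumed in all of the remaining lemmas. Let
$A$ and $B$ be separable, non-unital $C^*$-algebras. Write $M(A)$ for the
multiplier algebra, $Q(A)=M(A)/A$ for the corona and $\pi$ for the quotient map.
Let $\qnorm{x}=\norm{\pi(x)}$ and write $x\equiv y$ if $\pi(x)=\pi(y)$. A reader
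interested only in $\pomegaf$ may take $A=B=c_0$ and $M(A)=\ell_\infty$.

Only basic facts about multipliers are needed (see \cite{fa.book}). The unit ball
$M(A)_1$ will carry the strict topology, in which $x_n\to x$ if
$\norm{(x_n-x)a}+\norm{a(x_n-x)}\to0$ for all $a\in A$. This topology is Polish.
On bounded sets the algebraic operations are strictly continuous and the norm is
lower semicontinuous. Contractions in $Q(A)$ lift to contractions. There is an
approximate identity $\{e_m\}_{m\in\omega}$ of positive contractions in $A$ with
$e_{m+1}e_m=e_m$, and
$$\qnorm{x}=\inf_m\norm{x(1-e_m)}=\lim_m\norm{x(1-e_m)}.$$
For $a\in A$ let $\rho(a)=\sum_m2^{-m}(\norm{ae_m}+\norm{e_ma})$. A bounded
sequence $\{a_n\}$ in $A$ converges strictly to $0$ if and only if
$\rho(a_n)\to0$, and such a sequence will be called {\em null}. The same notation
is used for $B$.

A sequence of {\em blocks} is a sequence $d_i=e_{l_i}-e_{k_i}$ with
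$k_i<l_i<k_{i+1}$. Blocks are pairwise orthogonal positive contractions. If
$\{u_i\}$ is bounded then $\sum_id_iu_id_i$ converges strictly, its norm is
$\sup_i\norm{d_iu_id_i}$ and its quotient norm is $\limsup_i\norm{d_iu_id_i}$.
If $K_n$ are finite subsets of a ball of $A$ and
$\max_{a\in K_n}\rho(a)\to0$, then there are integers $n_0<n_1<\cdots$ and blocks
$d_i$ such that
\begin{equation}\label{e:hump}
\norm{a-d_iad_i}<2^{-i}\quad\text{for all }a\in K_{n_i}.
\end{equation}
Indeed, choose $k_i$, then $n_i$ and then $l_i$ sufficiently large. It can be
arranged that $k_0>0$ and $l_i+2<k_{i+1}$. Then $f_i=e_{l_i+1}-e_{k_i-1}$ are
also blocks and $f_id_i=d_i$.

\begin{lemma}\label{l:thin}
Let $x\in M(A)$ and let $\{g_n\}_{n\in S}$ and $\{a_n\}_{n\in S}$ be null
sequences in $A$. There is an infinite $T\subseteq S$ such that, for each
infinite $T'\subseteq T$, the series $g=\sum_{n\in T'}g_n$ and
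$a=\sum_{n\in T'}a_n$ converge strictly and
$$\qnorm{gxg-a}=\limsup_{n\in T'}\norm{g_nxg_n-a_n}.$$
\end{lemma}
\begin{proof}
For fixed $n$ both $\norm{g_nxg_m}$ and $\norm{g_mxg_n}$ tend to $0$, so $S$ can
be thinned until $\sum_{n\neq m}\norm{g_nxg_m}<\infty$. Thin it again by
applying~\eqref{e:hump} to $K_n=\{g_n,a_n,g_nxg_n-a_n\}$. Each of the three
corresponding series then differs from a sum along blocks by a series which is
absolutely convergent in $A$. Since $gxg-a\equiv\sum_{n\in T'}(g_nxg_n-a_n)$, the
formula follows.
\end{proof}

Fix a $*$-homomorphism $\Phi:Q(A)\to Q(B)$ and any function
$\Phi_*:M(A)_1\to M(B)_1$ lifting it.

\begin{defin}
A {\em block system} consists of blocks $f_n$ in $A$ and finite sets $K_n$ of
contractions in $A$ such that $0\in K_n$ and $f_na=af_n=a$ for all $a\in K_n$.
Given a block system, $T\subseteq\omega$ and $x\in K^T$, define
$$F(x)=\Phi_*\Bigl(\sum_{n\in T}x(n)\Bigr)\quad\text{and}\quad
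P_T=\Phi_*\Bigl(\sum_{n\in T}f_n\Bigr).$$
\end{defin}

Observe that $\pi(F(x))$ is not affected by changing $x$ at finitely many places
or by extending it with zeros. Moreover, whatever the domain of $x$ may be,
\begin{equation}\label{e:cut}
P_TF(x)\equiv F(x)P_T\equiv F(x\rs T).
\end{equation}

The Jankov--von Neumann Theorem \cite[18.1]{kech} will be used in the following
form: an analytic relation between Polish spaces whose domain is comeagre
contains a continuous function with comeagre domain. The use of the branches of a
tree in the next proof is due to Veli\v{c}kovi\'c \cite{veli.oca}. The passage
from approximate liftings to an exact one which follows it is modelled on
\cite{fa.calkin}.

\begin{lemma}\label{l:thick}
Given a block system, an infinite $S\subseteq\omega$ and $\epsilon>0$, there are
an infinite $S'\subseteq S$, a condition $p\in\Silver(K\rs S')$ and a continuous
$g:[p]\to M(B)_1$ such that $\{x\in[p]:\qnorm{g(x)-F(x)}\leq\epsilon\}$ is thick
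above $p$.
\end{lemma}
\begin{proof}
Identify $S$ with $2^{<\omega}$. For $c\in2^\omega$ let $S_c$ be the set of its
initial segments and let $P_c=P_{S_c}$. Let $X$ be the set of pairs $(c,x)$ with
$x\in K^{S_c}$. Give $X$ the topology induced by the map
$$(c,x)\mapsto(c,\bar x,P_c,F(x))\in2^\omega\times K^S\times M(B)_1\times M(B)_1$$
where $\bar x$ is $x$ extended by zeros. Noting that $x$ determines $c$, write
$$\Delta(x,x')=(P_{c'}-P_c)F(x)+(F(x)-F(x'))P_c.$$
Join $(c,x)$ to $(c',x')$ if $c\neq c'$, $x\cup x'$ is a function and at least
one of $\Delta(x,x')$ and $\Delta(x',x)$ has norm greater than $\epsilon$. This
graph is open, because $S_c\cap S_{c'}$ is finite and locally constant for
$c\neq c'$ and because the norm is lower semicontinuous.

Suppose that there is an uncountable clique. The union $z$ of its second
coordinates is a function. Let $w=F(z)$. By~\eqref{e:cut}, for $(c,x)$ in the
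clique both $u_x=F(x)-P_cw$ and $v_x=F(x)-wP_c$ belong to $B$. Substitution gives
$$\Delta(x,x')=(P_{c'}-P_c)v_x+(u_x-u_{x'})P_c.$$
By separability there are a member $(c,x)$ of the clique and other members
$(c_n,x_n)$ such that $P_{c_n}\to P_c$ strictly while $u_{x_n}\to u_x$ and
$v_{x_n}\to v_x$ in norm. Then $\Delta(x,x_n)$ and $\Delta(x_n,x)$ tend to $0$ in
norm, which is a contradiction.

By $\PC$, with $Z$ a single point, $X$ is the union of independent sets $X_i$ for
$i\in\lambda<2^{\aleph_0}$. Let $D_i$ be a countable dense subset of $X_i$. Fix
$c$ which is not the first coordinate of any member of $\bigcup_iD_i$ and let
$S'=S_c$. Let $R_i$ be the Borel set of all $(x,w)\in K^{S'}\times M(B)_1$ such
that $(P_c,w)$ is in the closure of
$$\{(P_{c'},F(x')):(c',x')\in D_i\text{ and }x\cup x'\text{ is a function}\}.$$
Suppose that $(c,x)\in X_i$ and $(x,w)\in R_i$. Each $x'$ in this display
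satisfies $\norm{\Delta(x,x')}\leq\epsilon$, by independence. Passing to the
limit gives $\norm{(F(x)-w)P_c}\leq\epsilon$. Therefore, by~\eqref{e:cut},
\begin{equation}\label{e:approx}
\text{if $(c,x)\in X_i$ and $(x,w)\in R_i$ then }\qnorm{F(x)-wP_c}\leq\epsilon.
\end{equation}

It will be shown next that
$N_i=\{x:(c,x)\in X_i\text{ and }(x,F(x))\notin R_i\}$ is meagre in $K^{S'}$. For
$U$ in a countable base of $M(B)_1\times M(B)_1$ let $O_U$ be the open set of all
$x\in K^{S'}$ for which there is $(c',x')\in D_i$ such that $x\cup x'$ is a
function and $(P_{c'},F(x'))\in U$. Suppose that $(c,x)\in X_i$ and
$(P_c,F(x))\in U$. Take $(c_n,x_n)\in D_i$ converging to $(c,x)$ and change $x$
on $S_c\cap S_{c_n}$ to agree with $x_n$. The resulting points converge to $x$
and eventually belong to $O_U$, so $x$ is in the closure of $O_U$. If $x$
actually belongs to $O_U$ for every such $U$ then $(x,F(x))\in R_i$. Hence $N_i$
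is covered by the boundaries of the sets $O_U$.

By Martin's Axiom $\bigcup_{i\in\lambda}N_i$ is meagre, and by
Lemma~\ref{l:fusion}(3) it is disjoint from $[p_0]$ for some
$p_0\in\Silver(K\rs S')$. By $\SC$ there are $i$ and $p_1\supseteq p_0$ such that
$Y=\{x\in[p_0]:(c,x)\in X_i\}$ is thick above $p_1$. The domain of $R_i$ is
analytic and contains $Y$. It is comeagre in $[p_1]$, since otherwise the Baire
property and Lemma~\ref{l:fusion}(3) would give $q\supseteq p_1$ with
$[q]\cap Y=\emptyset$. The Jankov--von Neumann Theorem and
Lemma~\ref{l:fusion}(3) now yield $p\supseteq p_1$ and a continuous function
$\psi\subseteq R_i$ with domain $[p]$. By~\eqref{e:approx} the function
$g(x)=\psi(x)P_c$ is as required.
\end{proof}

Nothing is known about the definability of the thick set in
Lemma~\ref{l:thick}. The next proof removes it by giving up some of the free
coordinates. A similar use of Silver conditions is made in \cite[\S3]{ss.ma}.

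\begin{lemma}\label{l:analytic}
For each block system there is an infinite $T\subseteq\omega$ such that
$$\{(t,w)\in K^T\times M(B)_1:w\equiv F(t)\}$$
is analytic.
\end{lemma}
\begin{proof}
First let $S$ and $\epsilon$ be given. Take $S'$, $p$ and $g$ from
Lemma~\ref{l:thick} and let $Y$ be the thick set described there. Split
$S'\setminus\dom(p)$ into infinite sets $T$ and $T'$. Let $W$ be the set of
$(t,w)\in K^T\times M(B)_1$ for which there are $m$ and a finite condition
$\sigma$ with domain contained in $T'$ such that
$$(\forall x\in[p\cup t\cup\sigma])\ \norm{(g(x)P_T-w)(1-e_m)}\leq2\epsilon.$$
This is an $F_\sigma$ set. By~\eqref{e:cut}, each $x\in Y\cap[p\cup t]$ satisfies
$\qnorm{g(x)P_T-F(t)}\leq\epsilon$. Since $Y$ meets every $[p\cup t\cup\sigma]$,
it follows that $\qnorm{w-F(t)}\leq3\epsilon$ whenever $(t,w)\in W$. Furthermore,
for each $t$ the closed sets
$$\{x\in[p\cup t]:\norm{(g(x)P_T-F(t))(1-e_m)}\leq2\epsilon\}\qquad(m\in\omega)$$
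cover $Y\cap[p\cup t]$, which is non-meagre in $[p\cup t]$ by
Lemma~\ref{l:fusion}(3). One of them has interior in $[p\cup t]$, and so
$(t,F(t))\in W$.

Repeating this argument gives infinite sets $T_0\supseteq T_1\supseteq\cdots$ and
Borel sets $W_k\subseteq K^{T_k}\times M(B)_1$ such that $W_k$ contains the graph
of $F\rs K^{T_k}$ and $\qnorm{w-F(t)}\leq2^{-k}$ for all $(t,w)\in W_k$. Now let
$T$ be infinite and almost contained in each $T_k$. For $t\in K^T$ let
$t^k\in K^{T_k}$ agree with $t$ on $T\cap T_k$ and be $0$ elsewhere, so that
$F(t^k)\equiv F(t)$. Then $w\equiv F(t)$ if and only if for each $k$ there is
$w'\equiv w$ such that $(t^k,w')\in W_k$. This condition is analytic.
\end{proof}

The last lemma of this section is the familiar argument with stabilizers; compare
\cite{fa.aq,fa.calkin} and the asymptotically additive liftings of \cite{mv}.

\begin{lemma}\label{l:local}
Let $K_n$ be finite sets of contractions in $A$ with
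$\max_{a\in K_n}\rho(a)\to0$. There are an infinite $N\subseteq\omega$ and
functions $h_n:K_n\to\{b\in B:\norm b\leq2\}$, for $n\in N$, with the following
property. If $N'\subseteq N$ and $a_n\in K_n$ for $n\in N'$ then
$$\Phi\Bigl(\pi\Bigl(\sum_{n\in N'}a_n\Bigr)\Bigr)=
\pi\Bigl(\sum_{n\in N'}h_n(a_n)\Bigr)$$
and both series converge strictly.
\end{lemma}
\begin{proof}
The errors in~\eqref{e:hump} are summable, so it suffices to prove the lemma for
the block system consisting of the $f_i$ and the sets $\{0\}\cup d_iK_{n_i}d_i$.
Assume, then, that $K$ belongs to a block system and take $T$ from
Lemma~\ref{l:analytic}. By the Jankov--von Neumann Theorem and
Lemma~\ref{l:fusion}(3) there are $p_0\in\Silver(K\rs T)$ and a continuous
$\psi:[p_0]\to M(B)_1$ such that $\psi(x)\equiv F(x)$ for all $x\in[p_0]$. In
particular, $\psi(x)-\psi(x')\in B$ if $x\equiv^*x'$.

Construct finite extensions $p_0\subseteq p_1\subseteq\cdots$, integers $m_i$ and
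integers $n_0<n_1<\cdots$ such that $n_0,\dots,n_i$ are the first $i+1$ members
of $T\setminus\dom(p_{i+1})$ and, for $x,x'\in[p_{i+1}]$,
\begin{align}
\norm{(\psi(x)-\psi(x'))(1-e_{m_i})}\leq2^{-i}&\quad\text{if $x$ and $x'$ agree
on $T\setminus n_i$}\label{e:st1}\\
\norm{(\psi(x)-\psi(x'))e_{m_i}}\leq2^{-i}&\quad\text{if $x$ and $x'$ agree on
$T\cap n_i$.}\label{e:st2}
\end{align}
At step $i$ let $I=\{n_j\}_{j\in i}$ and $J=T\setminus(I\cup\dom(p_i))$. For each
$y\in K^J$ there is $m$ such that
$$(\forall\sigma,\sigma'\in K^I)\
\norm{(\psi(p_i\cup\sigma\cup y)-\psi(p_i\cup\sigma'\cup y))(1-e_m)}\leq2^{-i}.$$
This is a closed condition on $y$. By the Baire Category Theorem some $m_i$ works
for all $y$ extending some finite $\tau$. The function
$x\mapsto\psi(x)e_{m_i}$ is uniformly continuous in norm on $[p_0]$. So there is
$n_i\in J$, above $I\cup\dom(\tau)$, for which~\eqref{e:st2} holds. Obtain
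$p_{i+1}$ from $p_i\cup\tau$ by placing zeros at the remaining points of
$J\cap n_i$.

Let $q=\bigcup_ip_i$ and $N=\{n_i\}_{i\in\omega}=T\setminus\dom(q)$. For
$t\in K^N$ let $\theta(t)=\psi(q\cup t)-\psi(q\cup\vec0)$. Then $\theta$ is
continuous, $\theta(\vec0)=0$ and $\theta(t)\equiv F(t)$. For $a\in K_{n_i}$ let
$h_{n_i}(a)\in B$ be the value of $\theta$ at the point which is $a$ at $n_i$ and
$0$ elsewhere. Given $t\in K^N$, let $t_i$ agree with $t$ below $n_i$ and be $0$
elsewhere. Consider
$$r_i=\theta(t_{i+1})-\theta(t_i)-h_{n_i}(t(n_i))+\theta(\vec0)\in B.$$
Pairing the first two terms and the last two, \eqref{e:st2} gives
$\norm{r_ie_{m_i}}\leq2^{1-i}$. Pairing the first with the third and the second
with the fourth, \eqref{e:st1} gives $\norm{r_i(1-e_{m_i})}\leq2^{1-i}$. So
$\sum_ir_i$ converges in $B$. Since $\theta(t_i)\to\theta(t)$, the series
$\sum_{n\in N}h_n(t(n))$ converges strictly to
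$\theta(t)-\sum_ir_i\equiv F(t)$. As $h_n(0)=0$, this deals with all
$N'\subseteq N$.
\end{proof}

\section{Assembling the local liftings}
Now suppose that $\Phi$ is an isomorphism. Its {\em graph}, in the sense of
\cite{cf}, is
$$\Gamma=\{(x,y)\in M(A)_1\times M(B)_1:\Phi(\pi(x))=\pi(y)\}.$$

\begin{defin}
A {\em test} in $A$ is a pair $s=(g,a)\in A\times A$. Let
$\rho(s)=\rho(g)+\rho(a)$ and, for $x\in M(A)_1$, let
$$s(x)=\norm{gxg-a}.$$
This is a continuous function of $x$. Tests in $B$ are defined in the same way.
Fix a countable set $\Omega_A$, not containing $(0,0)$, which is a norm dense
subset of the pairs of contractions of $A$. Fix also a countable norm dense
subset $\Omega_B$ of the pairs of elements of $B$ of norm at most $2$.

A {\em match} is a function $h$ from a subset of $\Omega_A$ to $\Omega_B$ such
that, for each $\delta>0$ and $(x,y)\in\Gamma$, all but finitely many
$s\in\dom(h)$ satisfy
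$$\rho(h(s))<\delta\quad\text{and}\quad|s(x)-h(s)(y)|<\delta.$$
\end{defin}

\begin{lemma}\label{l:match}
If $L_n$ is a finite subset of $\{s\in\Omega_A:\rho(s)<2^{-n}\}$ for each $n$
then there is a match whose domain contains $L_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $K_n$ consist of $0$ and the coordinates of the members of $L_n$, and take
$N$ and $h_n$ from Lemma~\ref{l:local}. For $n\in N$ and $s=(g,a)\in L_n$ let
$\hat h_n(s)=(h_n(g),h_n(a))$. Suppose that $(x,y)\in\Gamma$ and that
$s_n=(g_n,a_n)\in L_n$ is chosen for each $n$ in an infinite subset of $N$. Then
$\rho(\hat h_n(s_n))\to0$, since the terms of a strictly convergent series tend
strictly to $0$. It is also true that $s_n(x)-\hat h_n(s_n)(y)\to0$. Otherwise,
pass to a subsequence along which $s_n(x)$ and $\hat h_n(s_n)(y)$ have different
limits, and thin it by Lemma~\ref{l:thin}, first in $A$ and then in $B$. Let $g$,
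$a$, $g'$ and $a'$ be the sums of the $g_n$, $a_n$, $h_n(g_n)$ and $h_n(a_n)$
along what remains. The two limits are $\qnorm{gxg-a}$ and $\qnorm{g'yg'-a'}$.
But these are equal, because $\Phi$ is an isometry which sends $\pi(gxg-a)$ to
$\pi(g'yg'-a')$.

For $s\in\bigcup_{n\in N}L_n$ take the least $n\in N$ with $s\in L_n$ and choose
$h(s)\in\Omega_B$ within $2^{-n}$ of $\hat h_n(s)$ in each coordinate. Since each
$L_n$ is finite, $h$ is a match.
\end{proof}

\begin{lemma}\label{l:tail}
For each non-empty open $U\subseteq M(B)_1$ and $\epsilon>0$ there is $\delta>0$
with the following property. For every $y\in M(B)_1$ there is $y'\in U$ such that
$|t(y)-t(y')|<\epsilon$ for all $t\in\Omega_B$ with $\rho(t)<\delta$.
\end{lemma}
\begin{proof}
Fix $y_0\in U$ and let $y'=e_ky_0e_k+(1-e_{k+1})y(1-e_{k+1})$. This is a
contraction because $e_k(1-e_{k+1})=0$. As $k\to\infty$ it tends strictly to
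$y_0$, uniformly in $y$. So $k$ can be fixed such that $y'\in U$ for all
$y\in M(B)_1$. If $t=(g,b)\in\Omega_B$ then
$$|t(y)-t(y')|\leq\norm{g(y-y')g}\leq
2(\norm{ge_{k+1}}+\norm{e_{k+1}g}+\norm{ge_k})\leq2^{k+2}\rho(t).$$
Let $\delta=2^{-k-2}\epsilon$.
\end{proof}

The parameter in $\PC$ is needed only in the next lemma. It does the work done by
an application of Martin's Axiom in \cite{veli.oca,fa.aq} and by
$\mathrm{OCA}^{\#}$ in \cite{dfv}. The notation $\limsup_{\rho(s)\to0}$ stands
for the infimum over $\delta>0$ of the supremum over all $s\in\Omega_A$ with
$\rho(s)<\delta$.

\begin{lemma}\label{l:glue}
For each $\epsilon>0$ there is $H:\Omega_A\to\Omega_B$ such that
$$(\forall(x,y)\in\Gamma)\ \limsup_{\rho(s)\to0}|s(x)-H(s)(y)|\leq4\epsilon.$$
\end{lemma}
\begin{proof}
Let $X$ be the set of matches, regarded as a subspace of the Cantor set
${\mathcal P}(\Omega_A\times\Omega_B)$, and let $Z=M(B)_1$. For $y\in Z$ define
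$h\mathrel{E_y}h'$ if there is $s\in\dom(h)\cap\dom(h')$ such that
$|h(s)(y)-h'(s)(y)|>\epsilon$. This is an open condition on $(y,h,h')$.

Given $y\in Z$, use that $\Phi$ is an isomorphism to find $x$ with
$(x,y)\in\Gamma$. Assign to each match $h$ its restriction to the finite set
$\{s\in\dom(h):|s(x)-h(s)(y)|\geq\epsilon/2\}$. There are only countably many
such restrictions, and matches which are assigned the same one are not
$E_y$-related. So no $E_y$ has an uncountable clique. Let $X_i$ and $U_i$, for
$i\in\lambda<2^{\aleph_0}$, be given by $\PC$, and let $\delta_i$ be given by
Lemma~\ref{l:tail} for $U_i$ and $\epsilon$.

Define $H_i:\Omega_A\to\Omega_B$ as follows. If there is $h\in X_i$ with
$s\in\dom(h)$ and $\rho(h(s))<\delta_i$ then let $H_i(s)=h(s)$ for one such $h$.
Otherwise let $H_i(s)$ be arbitrary. Since $X_i$ is $E_{y'}$-independent for all
$y'\in U_i$, the choice of $\delta_i$ shows that, for every $y\in M(B)_1$,
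\begin{equation}\label{e:close}
\text{if $h\in X_i$, $s\in\dom(h)$ and $\rho(h(s))<\delta_i$ then }
|h(s)(y)-H_i(s)(y)|\leq3\epsilon.
\end{equation}

Suppose that no $H_i$ satisfies the lemma. Then for each $i$ there are
$(x_i,y_i)\in\Gamma$ and tests $s^i_n\in\Omega_A$ such that
\begin{equation}\label{e:far}
\rho(s^i_n)<2^{-n}\quad\text{and}\quad|s^i_n(x_i)-H_i(s^i_n)(y_i)|>4\epsilon
\end{equation}
for all $n$. Martin's Axiom implies that $\lambda<{\mathfrak b}$. Hence there are
finite sets $L_n\subseteq\{s\in\Omega_A:\rho(s)<2^{-n}\}$ such that, for each
$i$, $s^i_n\in L_n$ for all but finitely many $n$. Let $h$ be given by
Lemma~\ref{l:match} and choose $i$ with $h\in X_i$. Then $s^i_n\in\dom(h)$ for
infinitely many $n$. Infinitely many of these tests are distinct, because $\rho$
is positive on $\Omega_A$. So one of them, $s$, satisfies $\rho(h(s))<\delta_i$
and $|s(x_i)-h(s)(y_i)|<\epsilon$. Together with~\eqref{e:close} this
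contradicts~\eqref{e:far}.
\end{proof}

\begin{theor}\label{t:borel}
Martin's Axiom, $\SC$ and $\PC$ together imply that every isomorphism between
coronas of separable, non-unital $C^*$-algebras has a Borel graph.
\end{theor}
\begin{proof}
Let $H_k$ be given by Lemma~\ref{l:glue} for $\epsilon=2^{-k-2}$. The set
$$\Gamma'=\Bigl\{(x,y)\in M(A)_1\times M(B)_1:(\forall k)\
\limsup_{\rho(s)\to0}|s(x)-H_k(s)(y)|\leq2^{-k}\Bigr\}$$
is Borel and contains $\Gamma$. For the converse inclusion let $(x,y)\in\Gamma'$
and choose $x'$ with $(x',y)\in\Gamma$. Since both pairs belong to $\Gamma'$,
\begin{equation}\label{e:same}
\limsup_{\rho(s)\to0}|s(x)-s(x')|=0.
\end{equation}
Suppose that $\qnorm{x-x'}>\delta>0$. Then $\norm{(1-e_n)(x-x')(1-e_n)}>\delta$
for every $n$. By lower semicontinuity there is $l>n$ such that $g_n=e_l-e_n$
satisfies $\norm{g_n(x-x')g_n}>\delta$. Choose $s_n\in\Omega_A$ within $2^{-n}$
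of $(g_n,g_nxg_n)$ in each coordinate. Then $\rho(s_n)\to0$ and $s_n(x)\to0$,
whereas $\liminf_ns_n(x')\geq\delta$. This contradicts~\eqref{e:same}. Hence
$x\equiv x'$ and $(x,y)\in\Gamma$.
\end{proof}

\begin{theor}\label{t:main}
Suppose that $\kappa=\kappa^{<\kappa}>\aleph_1$ and that
$\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. Then there is a cofinality
preserving extension satisfying Martin's Axiom and $2^{\aleph_0}=\kappa$ in
which:
\begin{enumerate}
\item every automorphism of $\pomegaf$ is trivial, that is, induced by a
bijection between cofinite sets
\item every automorphism of the Calkin algebra is inner
\item every isomorphism between coronas of separable, non-unital $C^*$-algebras
has a Borel graph.
\end{enumerate}
\end{theor}
\begin{proof}
Take the model of Theorem~\ref{t:force}. Then (3) holds by
Theorem~\ref{t:borel}. The Calkin algebra is the corona of the algebra of compact
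operators, and it is a theorem of ZFC that its automorphisms with Borel graphs
are inner (\cite{fa.calkin}; see \cite[\S7]{cf}). This gives (2).

An automorphism $\Psi$ of $\pomegaf$ induces an automorphism of
$C(\beta\Naturals\setminus\Naturals)=Q(c_0)$. On characteristic functions the
strict topology is the usual topology of ${\mathcal P}(\Naturals)$, so (3)
implies that $\{(a,b):\Psi([a])=[b]\}$ is Borel. By the Jankov--von Neumann
Theorem $\Psi$ has a lifting whose restriction to a comeagre set is continuous.
Veli\v{c}kovi\'c \cite{veli.def} proved in ZFC that every automorphism with such
a lifting is trivial. This gives (1).
\end{proof}

Under GCH the hypothesis of Theorem~\ref{t:main} holds for every regular
$\kappa>\aleph_1$ which is not the successor of a cardinal of countable
cofinality. In view of \cite{ss.ma}, for these $\kappa$ the existence of a
non-trivial automorphism of $\pomegaf$ is independent of Martin's Axiom together
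with $2^{\aleph_0}=\kappa$. The assumption that $\lambda^{\aleph_0}<\kappa$ was
used only to choose the points $x_\xi$ in the proof of $\PC$. The argument leaves
open whether the conclusions of Theorem~\ref{t:main} can hold with
$2^{\aleph_0}=\aleph_{\omega+1}$.

\end{document}
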